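\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def \a {\alpha}
\def \g {\gamma}
\def \d {\delta}
\def \e {\varepsilon}
\def \s {\sigma}
\def \n {\nabla}
\def \p {\partial}
\def \L {\Lambda}
\def \O {\Omega}
\def \be {{\bf e}}
\def \cC {\mathcal{C}}
\def \cP {\mathcal{P}}
\def \loc {\mathrm{loc}}
\def \lan {\langle}
\def \ran {\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Continuation of topological alignment systems]{A short proof of the continuation criterion for \\ topological Euler alignment systems}
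\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lear, Reynolds and Shvydkoy proved that a Sobolev solution of the multi-dimensional topological Euler alignment system persists as long as its density and velocity remain Lipschitz. We give a short proof of this criterion. It dispenses with the auxiliary $e$-quantity, the Fa\`a di Bruno expansions and the quartic paraproducts of the original argument, and it treats all orders of diffusion $0<\a<2$ at once. A single commutator estimate turns the velocity equation into a forced fractional heat equation, whose smoothing is enough to estimate the density directly. The same proof allows the Lipschitz bound on the density to be replaced by a H\"older bound of any exponent greater than $\a/2$.
\end{abstract}

\maketitle

\section{Introduction}

Models of collective behavior, such as that of Cucker and Smale \cite{CS}, seek to explain how a large group comes to move as a whole when each member only adjusts its velocity to those of its neighbors. On the macroscopic level the density $\rho$ and velocity $u$ of the group obey the Euler alignment system, which we pose on the torus $\T^n$:
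\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\rho_t + \n \cdot (\rho u) & = 0, \\
u_t + u \cdot \n u &= \mathrm{p.v.}\int \phi(x,y)(u(y,t) - u(x,t))  \rho(y,t)\dd y.
\end{aligned} \right.
\end{equation}
In the topological models of Shvydkoy and Tadmor \cite{ST}, communication between $x$ and $y$ is weakened by the mass contained in a region $\O(x,y)=\O(y,x)$ joining them:
\begin{equation}\label{e:kernel}
\phi(x,y)=\frac{h(x-y)}{|x-y|^{n+\a-\tau}d^{\tau}(x,y)}, \qquad d(x,y) = \Big(\int_{\O(x,y)} \rho(\xi,t) \dd\xi \Big)^{1/n}.
\end{equation}
Here $0<\a<2$, $\tau\geq 0$, and $h\geq 0$ is a smooth radial function supported in $|z|\le r_0$, with $h(0)>0$. The regions are described in Section~\ref{s:basic}.

Much of the regularity theory of \eqref{e:main} is built on the quantity
\[
e = \n\cdot u + \mathrm{p.v.}\int \phi(x,y)(\rho(y)-\rho(x))\dd y .
\]
In one dimension it solves a continuity equation. This leads to global solutions for metric kernels ($\tau=0$) \cite{DKRT,ST1} and for topological ones \cite{ST}; see also \cite{LP} for bounded topological protocols. Unidirectional flows of the metric model share this structure \cite{LS,TX}. For topological kernels in higher dimensions the equation for $e$ acquires singular source terms. Reynolds and Shvydkoy \cite{RS} estimated these terms and obtained local well-posedness in $H^{m+1}\times H^{m+\a}$ for large integers $m\geq m(\a,n)$. Lear, Reynolds and Shvydkoy \cite[Theorem 1.1]{LRS} then showed that the solution continues as long as $\n u$ and $\n\rho$ stay bounded, and used this criterion to construct two classes of global solutions.

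To our knowledge the argument of \cite{LRS} has remained the only proof of the criterion. It combines two multilinear singular integral estimates, a sharp coercivity bound and a case analysis of Fa\`a di Bruno expansions. The $e$-equation requires, in addition, a separate argument for $\a\geq1$ and estimates on eight families of quartic paraproducts. Our purpose is to give a short proof. We write $[\rho]_\g=\sup_{x\neq y}|\rho(x)-\rho(y)|/|x-y|^\g$.

\begin{theorem}\label{t:criterion}
Let $m\geq m(\a,n)$ and $T<\infty$. Suppose that $(u,\rho) \in L^\infty_\loc([0,T);H^{m+1} \times H^{m+\a})$ solves \eqref{e:main}--\eqref{e:kernel} with $\rho>0$, and that for some $\g\in(\frac\a2,1]$
\begin{equation}\label{e:criterion}
\sup_{0\le t<T}\big( \| \n u(t)\|_{L^\infty} + [\rho(t)]_\g \big)<\infty.
\end{equation}
Then $(u,\rho)$ is bounded in $H^{m+1} \times H^{m+\a}$ on $[0,T)$, and it extends as a non-vacuous solution of the same class to an interval $[0,T+\e)$.
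\end{theorem}

The case $\g=1$ is exactly the criterion of \cite{LRS}. The smaller exponents cost no extra work, and the reader may set $\g=1$ throughout.

The reason for introducing $e$ in \cite{RS,LRS} is a loss of derivatives. To propagate $\rho\in H^{m+\a}$ by the continuity equation one needs $u\in L^1_tH^{m+1+\a}$, while the $H^{m+1}$ energy estimate provides only $u\in L^2_tH^{m+1+\a/2}$. However, the latter bound places $u(t)$ in $H^{m+1+\a/2}$ for almost every $t$. We restart the energy estimate at such a time, in that higher norm, and the dissipation then supplies the missing derivatives. For this to close, the commutator of $\n^{m+1}$ with the alignment force must be bounded in $L^2$ using only $m+\a$ derivatives of $\rho$. This is Proposition~\ref{p:comm}. To prove it we differentiate the force just once, so that every error term contains a finite difference of $\rho$. The remaining $m$ derivatives are handled by Plancherel's theorem and interpolation for products of two factors.

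Several ingredients come from earlier work. Danchin, Mucha, Peszek and Wr\'oblewski \cite{DMPW} treated the metric model without $e$, as a transport equation coupled to a fractional heat equation, for $1<\a<2$ and nearly constant densities. Our splitting of the error into a Fourier multiplier and a product of two differences parallels their Lemma 3.1. Freezing the kernel, integrating by parts in the increment and over the communication domain, and symmetrizing the increment all occur in \cite{RS,LRS}. We use no estimate from these papers. Apart from the textbook inequalities of Section~\ref{s:classical}, we quote only the local existence theorem of \cite{RS}. As in \cite{LRS}, it serves to restart the solution at time $T$.

As an application, Section~\ref{s:global} recovers the global parallel shear flocks of \cite{LRS} without Schauder theory. We do not revisit the nearly aligned flocks constructed there.

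\section{Preliminaries}

This section fixes the setting, lists the classical inequalities we need, and proves the commutator estimate.

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\T^n)$, $\lan\cdot,\cdot\ran$ for the $L^2$ product, and
\[
\L=(-\Delta)^{1/2}, \qquad \d_z f(x)=f(x+z)-f(x), \qquad s=m+\frac\a2 .
\]
Functions on $\T^n$ are viewed as periodic, and integrals in $z$ are over $\R^n$. Our estimates hold for every integer $m>\frac n2+1$. We take $m(\a,n)$ at least this large, as is also needed in \cite{LRS}. Thus $H^m$ embeds compactly into $C^1$.

We fix $\g\in(\frac\a2,1]$. Densities will belong to $H^{m+\a}$ and satisfy
\begin{equation}\label{e:R}
R^{-1}\le \rho\le R, \qquad [\rho]_\g\le R .
\end{equation}
The constants $c,C>0$, and those implicit in $\lesssim$ and $\sim$, depend only on $m,\g,R,T$ and the parameters of the model.

\subsection{The system and its local solutions}\label{s:basic}
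The communication domains are rescaled and rotated copies of a bounded Lipschitz domain $\O_0$:
\[
\O(x,x+z)=x+\O_z, \qquad \O_z=|z|U_z\O_0 \quad (z\neq0),
\]
where $U_z$ is orthogonal and $U_z\be_1=z/|z|$. We keep the conventions used in \cite[Sections 3.1.2 and 3.2.2]{LRS}, where the domains are differentiated and reflected in $z$. Namely, near any direction $U_z$ can be chosen to depend smoothly on $z/|z|$, and $\O_{-z}=-\O_z$. Both properties are automatic for the bodies of revolution of \cite{ST}.

Put
\[
A_zf(x)=\fint_{\O_z}f(x+\xi)\dd\xi, \qquad F(r)=(|\O_0|r)^{-\tau/n}, \qquad K(z)=\frac{h(z)}{|z|^{n+\a}} .
\]
Then $\phi(x,x+z)=F(A_z\rho(x))K(z)$, and
\begin{equation}\label{e:K}
K \text{ is even}, \qquad K(z)=0 \text{ for } |z|>r_0, \qquad |K(z)|+|z||\n K(z)|\lesssim |z|^{-n-\a}.
\end{equation}
For a given density, the alignment force is the linear operator
\[
\cC v=\mathrm{p.v.}\int \kappa\, \d_zv\,K \dd z, \qquad \kappa(x,z)=\rho(x+z)F(A_z\rho(x)).
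\]
Its principal part is $aL$, where
\[
a=\rho F(\rho), \qquad Lv=\mathrm{p.v.}\int \d_zv\,K\dd z .
\]
By \eqref{e:R} we have $a\sim1$ and $[a]_\g\lesssim1$. The symbol of $-L$ is $\int(1-\cos k\cdot z)K\dd z\sim|k|^\a$, $k\in\Z^n$. Since $|\kappa-a|\lesssim\|\n\rho\|_\infty|z|$, both principal values converge uniformly when $v\in C^2$, and
\begin{equation}\label{e:rough}
\|\cC v\|_\infty\lesssim\|\n^2v\|_\infty+\|\n\rho\|_\infty\|\n v\|_\infty .
\end{equation}

If $\rho_t+\n\cdot(\rho u)=0$ and $v_t+u\cdot\n v=\cC v$, with $v$ continuous in time with values in $C^2$, then the symmetry of $\phi$ gives the energy law
\begin{equation}\label{e:energy}
\frac{\mathrm d}{\mathrm dt}\int\rho|v|^2\dd x=-\iint\rho(x)\rho(y)\phi(x,y)|v(x)-v(y)|^2\dd y\dd x\le0 .
\end{equation}

Local solutions are provided by the following result.

\begin{theorem}[\cite{RS}]\label{t:local}
Let $m\geq m(\a,n)$, $u_0\in H^{m+1}$ and $0<\rho_0\in H^{m+\a}$. For some $T_0>0$, the system \eqref{e:main}--\eqref{e:kernel} has a unique non-vacuous solution with these data such that $(u,\rho)$ is weakly continuous from $[0,T_0)$ to $H^{m+1}\times H^{m+\a}$ and $u\in L^2([0,T_0);H^{m+1+\a/2})$.
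\end{theorem}

\subsection{Classical inequalities}\label{s:classical}
We use the periodic versions of the following facts. For $2\le p<\infty$ and integers $j\geq 0$,
\begin{equation}\label{e:Lp}
\|\n^jf\|_p\lesssim\|\L^jf\|_p, \qquad \|\d_\eta f\|_p\lesssim|\eta|^{\a/2}\|\L^{\a/2}f\|_p, \qquad \|Lf\|_p\lesssim\|\L^\a f\|_p .
\end{equation}
For the first two see \cite[Chapter V]{Stein}. The third follows from the second: $Lf$ differs from a multiple of $\L^\a f$ by $\int(h(z)-h(0))|z|^{-n-\a}\d_zf\dd z$, and $|h(z)-h(0)|\lesssim\min\{1,|z|\}$.

The Gagliardo--Nirenberg inequality, see \cite{BM}, reads
\begin{equation}\label{e:GN}
\|\L^\s f\|_{2s/\s}\lesssim\|f\|_\infty^{1-\s/s}\|f\|_{H^s}^{\s/s}, \qquad 0\le\s\le s .
\end{equation}
For $\s\geq1$ we have the Moser estimates and the Kato--Ponce estimate, see \cite{KP} and \cite[Chapter 3]{Taylor}:
\begin{gather}
\|fg\|_{H^\s}\lesssim\|f\|_\infty\|g\|_{H^\s}+\|g\|_\infty\|f\|_{H^\s}, \qquad \|G(W)\|_{H^\s}\lesssim1+\|W\|_{H^\s}, \label{e:Moser}\\
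\|P(fg)-fPg\|_2\lesssim\|\n f\|_\infty\|g\|_{H^{\s-1}}+\|f\|_{H^\s}\|g\|_\infty . \label{e:KP}
\end{gather}
Here the vector function $W$ takes values in a fixed compact set, near which $G$ is smooth, and $P$ is a Fourier multiplier whose symbol is homogeneous of degree $\s$ and smooth away from the origin.

\subsection{A product estimate}

\begin{lemma}\label{l:product}
For $f,g\in H^s$ and $j=0,\dots,m$,
\[
\big\|\,|\n^jf|\,|\d_\eta\n^{m-j}g|\,\big\|_2\lesssim|\eta|^{\a/2}\big(\|f\|_\infty\|g\|_{H^s}\big)^{1-j/s}\big(\|g\|_\infty\|f\|_{H^s}\big)^{j/s}.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality and \eqref{e:Lp}, the left side is at most $C|\eta|^{\a/2}\|\L^jf\|_{2s/j}\|\L^{s-j}g\|_{2s/(s-j)}$. Apply \eqref{e:GN} to each factor.
\end{proof}

\subsection{Differentiating the topological diffusion}
Fix an index $i$ and let $D=\p_{x_i}-\p_{z_i}$. This is the derivative in $x_i$ with the other endpoint $y=x+z$ held fixed. The next lemma computes its action on averages. For a measure $\mu$ on $\R^n$, we denote by $\check\mu$ its image under $\xi\mapsto-\xi$ and by $\|\mu\|$ its total variation.

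\begin{lemma}\label{l:domain}
There are signed measures $\nu_z$ on $\overline{\O}_z$, with $\|\nu_z\|\lesssim|z|^{-1}$ and $\nu_{-z}=-\check\nu_z$, such that
\[
DA_zf=\int\d_\xi f\dd\nu_z(\xi) \qquad\text{for all } f\in C^1 .
\]
\end{lemma}

\begin{proof}
Write $A_zf(x)=\fint_{\O_0}f(x+B_z\theta)\dd\theta$ with $B_z=|z|U_z$. Differentiating, we get
\[
DA_zf(x)=\fint_{\O_z}X(\xi)\cdot\n_\xi\big(\d_\xi f(x)\big)\dd\xi, \qquad X(\xi)=\be_i-(\p_{z_i}B_z)B_z^{-1}\xi .
\]
On $\O_z$ we have $|X|\lesssim1$ and $|\n\cdot X|\lesssim|z|^{-1}$. Also $|\p\O_z|/|\O_z|\lesssim|z|^{-1}$. The divergence theorem now gives the representation and the bound. Since $\O_{-z}=-\O_z$, we may take $B_{-z}=-B_z$. The field belonging to $-z$ is then $X(-\xi)$. At reflected points, its divergence and its outward normal component are opposite to those of $X$. Hence $\nu_{-z}=-\check\nu_z$.
\end{proof}

We come to the main estimate.

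\begin{proposition}\label{p:comm}
If $\rho\in H^{m+\a}$ satisfies \eqref{e:R}, then for every smooth $v$
\[
\|\n^{m+1}\cC v-aL\n^{m+1}v\|_2\lesssim\|\n v\|_{H^s}+\|\n v\|_\infty\|\rho\|_{H^{m+\a}} .
\]
\end{proposition}

\begin{proof}
We may assume that $v$ is scalar and, by homogeneity, that $\|\n v\|_\infty=1$. Denote the right side by $Z$, and note that $Z\gtrsim1$. By \eqref{e:R} and \eqref{e:Lp},
\begin{equation}\label{e:drho}
\|\d_\xi\rho\|_\infty\lesssim|z|^\g, \qquad \|\d_\xi\rho\|_{H^s}\lesssim|z|^{\a/2}Z \qquad\text{whenever } |\xi|\lesssim|z| .
\end{equation}
In Steps 1--3 we prove that
\begin{equation}\label{e:goal}
\|\n^m(\p_i\cC v-aL\p_iv)\|_2\lesssim Z .
\end{equation}
These steps use no property of $K$ other than \eqref{e:K}, which holds uniformly for the smooth radial truncations of $K$ that vanish on $|z|\le\e$. As $\e\to0$, the truncated versions of $\cC v$ and $L\p_iv$ converge uniformly, so \eqref{e:goal} passes to the limit. In these steps we therefore assume that $K$ vanishes near the origin.

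\medskip
\noindent\emph{Step 1: one derivative.}
A $z$-derivative integrates to zero, so
\[
\p_i\cC v=\int D(\kappa\,\d_zv\,K)\dd z, \qquad L\p_iv=\int D(\d_zv\,K)\dd z .
\]
Since $D$ annihilates functions of $x+z$, we obtain
\begin{equation}\label{e:identity}
\p_i\cC v-aL\p_iv=\int\rho(x+z)F'(A_z\rho)\,(DA_z\rho)\,\d_zv\,K\dd z-\int(\kappa-a)\big(\p_iv\,K+\d_zv\,\p_iK\big)\dd z .
\end{equation}
Into this identity we substitute Lemma~\ref{l:domain} and the formulas
\begin{gather*}
\d_zv=z\cdot V_z, \qquad V_z(x)=\int_0^1\n v(x+\theta z)\dd\theta, \\
\kappa-a=F(A_z\rho)\,\d_z\rho+\rho\,F_1(\rho,A_z\rho)\fint_{\O_z}\d_\xi\rho\dd\xi,
\end{gather*}
where $F_1(b,b')=\int_0^1F'(b+\theta(b'-b))\dd\theta$. Collect the undifferenced quantities in the vector
\[
W_z=\big(\rho,\ \rho(\cdot+z),\ A_z\rho,\ \n v,\ V_z\big), \qquad W_0=(\rho,\rho,\rho,\n v,\n v).
\]
It takes values in the fixed box $[R^{-1},R]^3\times[-1,1]^{2n}$. Each component is an average of translates of $\rho$ or of some $\p_kv$, so $\|W_z\|_{H^s}\lesssim Z$.

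The right side of \eqref{e:identity} is now a finite sum of terms of the single form
\[
I=\int_{|z|\le r_0} G(W_z)\int\d_\xi\rho\dd\mu_z(\xi)\dd z,
\]
where $G$ is smooth near the box and
\begin{equation}\label{e:mu}
\operatorname{supp}\mu_z\subset\overline\O_z\subset\{|\xi|\lesssim|z|\}, \qquad \|\mu_z\|\lesssim|z|^{-n-\a}, \qquad \mu_{-z}=\check\mu_z .
\end{equation}
Indeed, in the first integral of \eqref{e:identity} we have $\mu_z=z_kK(z)\nu_z$. In the second, $\mu_z$ is one of the even functions $K$, $z_k\p_iK$, multiplied by the Dirac mass at $z$ or by the uniform probability measure on $\O_z$. We split $I=I'+I''$ by writing $G(W_z)=G(W_0)+(G(W_z)-G(W_0))$.

\medskip
\noindent\emph{Step 2: the frozen part.}
We have $I'=q\,M\rho$. Here $q=G(W_0)$ satisfies $\|q\|_\infty\lesssim1$ and $\|q\|_{H^s}\lesssim Z$ by \eqref{e:Moser}, and
\[
M\rho=\iint\d_\xi\rho\dd\mu_z(\xi)\dd z=-\frac12\iint\d_\xi\d_{-\xi}\rho\dd\mu_z(\xi)\dd z .
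\]
The last equality uses $\mu_{-z}=\check\mu_z$ and $\d_\xi+\d_{-\xi}=-\d_\xi\d_{-\xi}$. Thus $M$ is a Fourier multiplier with symbol bounded by
\[
C\int\min\{1,|z|^2|k|^2\}\,|z|^{-n-\a}\dd z\lesssim|k|^\a ,
\]
and Plancherel's theorem gives $\|q\,\n^mM\rho\|_2\lesssim\|\rho\|_{H^{m+\a}}\le Z$.

In the other terms of the Leibniz expansion of $\n^mI'$, some number $j\geq1$ of derivatives falls on $q$. Lemma~\ref{l:product} with $f=q$ and $g=\d_{-\xi}\rho$, together with \eqref{e:drho}, yields
\[
\big\|\,|\n^jq|\,|\d_\xi\n^{m-j}\d_{-\xi}\rho|\,\big\|_2\lesssim|z|^{\a/2}\big(|z|^{\a/2}Z\big)^{1-j/s}\big(|z|^\g Z\big)^{j/s}=|z|^{\a+(\g-\a/2)j/s}Z .
\]
The exponent exceeds $\a$, so this bound is integrable against $\|\mu_z\|\dd z$ on $|z|\le r_0$. Hence $\|\n^mI'\|_2\lesssim Z$.

\medskip
\noindent\emph{Step 3: the remainder.}
Write
\[
G(W_z)-G(W_0)=Q_z\cdot(W_z-W_0), \qquad Q_z=\int_0^1(\n G)\big((1-\theta)W_0+\theta W_z\big)\dd\theta .
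\]
Again $\|Q_z\|_\infty\lesssim1$ and $\|Q_z\|_{H^s}\lesssim Z$ by \eqref{e:Moser}. Each nonzero component of $W_z-W_0$ is an average of differences $\d_\eta g$, with $|\eta|\lesssim|z|$ and $g\in\{\rho,\p_1v,\dots,\p_nv\}$. The integrand of $I''$ is therefore a finite sum of averages of products $f\,\d_\eta g$, where $f$ is a component of $Q_z\d_\xi\rho$. By \eqref{e:Moser} and \eqref{e:drho},
\[
\|f\|_\infty\lesssim|z|^\g, \qquad \|f\|_{H^s}\lesssim|z|^{\a/2}Z, \qquad \|g\|_\infty\lesssim1, \qquad \|g\|_{H^s}\lesssim Z .
\]
The Leibniz rule and Lemma~\ref{l:product} give
\[
\|\n^m(f\,\d_\eta g)\|_2\lesssim\sum_{j=0}^m|z|^{\a+(\g-\a/2)(1-j/s)}Z .
\]
Since $m<s$, all the exponents exceed $\a$. Integrating with the help of \eqref{e:mu}, we get $\|\n^mI''\|_2\lesssim Z$. This proves \eqref{e:goal}.

\medskip
\noindent\emph{Step 4: the coefficient $a$.}
We return to the original kernel $K$. It remains to bound the terms of $\n^m(aL\p_iv)$ in which $j\geq1$ derivatives fall on $a$. Let $b=\L^{\a/2}a$. Then $\|b\|_\infty\lesssim[a]_\g\lesssim1$ because $\g>\a/2$, and $\|b\|_{H^s}\lesssim\|a\|_{H^{m+\a}}\lesssim Z$ by \eqref{e:Moser}. Put $\s=j-\a/2\in(0,s)$, so that $m-j+\a=s-\s$. By H\"older's inequality, \eqref{e:Lp} and \eqref{e:GN},
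\[
\big\|\,|\n^ja|\,|L\n^{m-j}\p_iv|\,\big\|_2\lesssim\|\L^\s b\|_{2s/\s}\,\|\L^{s-\s}\p_iv\|_{2s/(s-\s)}\lesssim Z^{\s/s}Z^{1-\s/s}=Z . \qedhere
\]
\end{proof}

\section{The continuation criterion}

Let $(u,\rho)$ be as in Theorem~\ref{t:criterion}. Along characteristics, $\log\rho$ changes at the bounded rate $-\n\cdot u$. So there is an $R$ for which \eqref{e:R} and $\|\n u\|_\infty\le R$ hold on all of $[0,T)$. By the equations and \eqref{e:rough}, $(u_t,\rho_t)\in L^\infty_\loc([0,T);L^2)$. Hence $(u,\rho)$ is weakly continuous in $H^{m+1}\times H^{m+\a}$ and continuous in $C^2\times C^1$. The quantity
\[
Y(t)=\|u(t)\|_{H^{m+1}}^2+\|\rho(t)\|_{H^{m+\a}}^2
\]
is bounded on compact subintervals of $[0,T)$, and we have to bound it up to $T$.

\subsection{Estimates on the velocity equation}
We regard $u$ and $\rho$ as given coefficients of the linear operator
\[
\cP v=-u\cdot\n v+\cC v,
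\]
so that $u_t=\cP u$. For $j=0,1,2$ define
\[
E_j(v)=\lan\n^{m+1}v,(-L)^j\n^{m+1}v\ran\sim\|\n v\|^2_{H^{m+j\a/2}} .
\]

\begin{lemma}\label{l:garding}
For $j=0,1$, every smooth $v$, and all $t<T$,
\[
\lan\n^{m+1}\cP v,(-L)^j\n^{m+1}v\ran\le-cE_{j+1}(v)+CE_j(v)+C\|\n v\|_\infty^2Y .
\]
\end{lemma}

\begin{proof}
Let $w=\n^{m+1}v$. Proposition~\ref{p:comm}, and \eqref{e:KP} applied to $u\cdot\n v$, give
\[
\n^{m+1}\cP v=-u\cdot\n w+aLw+f, \qquad \|f\|_2^2\lesssim E_1+\|\n v\|_\infty^2Y .
\]
We will use the identity $\lan g,-Lw\ran=\frac12\iint K\,\d_zg\cdot\d_zw\dd z\dd x$.

For $j=0$ we pair with $w$. Integration by parts gives $|\lan u\cdot\n w,w\ran|\lesssim E_0$. Since $\int|z|^{2\g}K\dd z<\infty$,
\[
\lan aLw,w\ran=-\frac12\iint K\big(a(x+z)|\d_zw|^2+\d_za\;w\cdot\d_zw\big)\dd z\dd x\le-cE_1+C(E_0E_1)^{1/2}.
\]
Finally $|\lan f,w\ran|\le\|f\|_2E_0^{1/2}$, and Young's inequality gives the claim.

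For $j=1$ we pair with $-Lw$. Now $\lan aLw,-Lw\ran\le-cE_2$ and $|\lan f,Lw\ran|\le\|f\|_2E_2^{1/2}$. For the transport term we use $\d_z(u\cdot\n w)=(u(x)\cdot\n_x+\d_zu\cdot\n_z)\d_zw$ and integrate by parts in $x$ and $z$:
\[
\lan u\cdot\n w,Lw\ran=\frac14\iint|\d_zw|^2\Big(K\,(\n\cdot u)(x)+K\,(\n\cdot u)(x+z)+\d_zu\cdot\n K\Big)\dd z\dd x .
\]
The boundary term on $|z|=\e$ is $O(\e^{2-\a})$ and does not contribute. By \eqref{e:K} the expression in parentheses is $O(|z|^{-n-\a})$, so the integral is $O(E_1)$. Young's inequality again finishes the proof.
\end{proof}

We do not yet know that $u$ is regular enough to be inserted in this lemma. Solving the linear equation takes care of that.

\begin{proposition}\label{p:linear}
Let $j\in\{0,1\}$, $t_0\in[0,T)$ and $v_0\in H^{m+1+j\a/2}$. The problem $v_t=\cP v$, $v(t_0)=v_0$ has a unique solution in $C([t_0,T);C^2)$. For $t_0\le t<T$ it satisfies
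\begin{equation}\label{e:linear}
E_j(v(t))+\int_{t_0}^tE_{j+1}(v)\dd t'\lesssim E_j(v_0)+\int_{t_0}^t\|\n v\|_\infty^2\,Y\dd t' .
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{e:energy}. Let $\Pi_N$ be the projection onto the frequencies $|k|\le N$, and let $v_N$ solve the linear system of ODEs
\[
\p_tv_N=\Pi_N\cP v_N, \qquad v_N(t_0)=\Pi_Nv_0 .
\]
Since $\Pi_N$ commutes with $\n$ and $L$, the left side of Lemma~\ref{l:garding} for $v=v_N$ equals $\frac12\frac{\mathrm d}{\mathrm dt}E_j(v_N)$. By Gr\"onwall's inequality, $v_N$ satisfies \eqref{e:linear}.

Fix $T'<T$. On $[t_0,T']$ the function $Y$ is bounded, and $\|\n v_N\|_\infty^2\lesssim E_j(v_N)$. A second use of Gr\"onwall's inequality bounds $E_j(v_N)$ there, uniformly in $N$. By \eqref{e:rough}, $\p_tv_N$ is then bounded in $L^2$, and so $v_N$ is bounded in $H^{m+1}$. By the Arzel\`a--Ascoli theorem a subsequence converges in $C([t_0,T'];C^2)$, and by \eqref{e:rough} the limit solves the problem. The right side of \eqref{e:linear} converges along this subsequence, and the left side is lower semicontinuous by Fatou's lemma.
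\end{proof}

When $v_0=u(t_0)$, uniqueness forces $v=u$. Taking first $j=0$ and $t_0=0$, we see that $E_1(u)$ is locally integrable in time. We can therefore fix a time $t_1<T$ with $u(t_1)\in H^{m+1+\a/2}$. Now take $j=1$ and $t_0=t_1$. Using $\|\n u\|_\infty\le R$, and \eqref{e:energy} to control $\|u\|_2$, we obtain
\begin{equation}\label{e:u}
\|u(t)\|_{H^{m+1}}^2+\int_{t_1}^t\|u\|_{H^{m+1+\a}}^2\dd t'\lesssim\|u(t_1)\|_{H^{m+1+\a/2}}^2+\int_{t_1}^tY\dd t', \qquad t_1\le t<T .
\end{equation}

\subsection{Estimates on the continuity equation}
The function $r=\L^{m+\a}\rho$ solves
\[
r_t+u\cdot\n r=-\sum_{i=1}^n\big(\L^{m+\a}\p_i(u_i\rho)-u_i\,\L^{m+\a}\p_i\rho\big).
\]
By \eqref{e:KP}, the $L^2$ norm of the right side is at most $C(\|\rho\|_{H^{m+\a}}+\|u\|_{H^{m+1+\a}})$, which belongs to $L^2_\loc([t_1,T))$ by \eqref{e:u}. Because $u$ is Lipschitz, the usual $L^2$ estimate for a transport equation applies to $r\in L^\infty_\loc L^2$ (by Friedrichs' mollifier lemma). Since also $\|\rho\|_2\sim1$, it gives
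\begin{equation}\label{e:rho}
\|\rho(t)\|_{H^{m+\a}}^2\lesssim\|\rho(t_1)\|_{H^{m+\a}}^2+\int_{t_1}^t\big(Y+\|u\|_{H^{m+1+\a}}^2\big)\dd t' .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Combining \eqref{e:u} and \eqref{e:rho}, we find
\[
Y(t)\lesssim\|u(t_1)\|_{H^{m+1+\a/2}}^2+\|\rho(t_1)\|_{H^{m+\a}}^2+\int_{t_1}^tY\dd t', \qquad t_1\le t<T .
\]
By Gr\"onwall's inequality $Y$ is bounded on $[t_1,T)$, and hence on $[0,T)$. The equations and \eqref{e:rough} then bound $(u_t,\rho_t)$ in $L^2$ up to $T$. Consequently, as $t\to T$, the solution converges in $L^2$ and weakly in $H^{m+1}\times H^{m+\a}$, and the limiting density is at least $R^{-1}$. Theorem~\ref{t:local}, with this limit as initial datum, continues the solution past $T$.
\end{proof}

\section{Global solutions}\label{s:global}

Global existence of parallel shear flocks is derived in \cite[Section 4.1]{LRS} from the continuation criterion and, for $\a\geq1$, from Schauder estimates for nonlocal parabolic equations. It also follows directly from Proposition~\ref{p:linear}.

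\begin{theorem}[\cite{LRS}]
Let $m\geq m(\a,n)$, and let $U_0\in H^{m+1}$ and $0<\rho_0\in H^{m+\a}$ be independent of $x_1$. Then the solution of \eqref{e:main}--\eqref{e:kernel} with data $(U_0\be_1,\rho_0)$ is global. It has the form $(U\be_1,\rho_0)$, where $U\in L^\infty_\loc([0,\infty);H^{m+1})$ is independent of $x_1$.
\end{theorem}

\begin{proof}
The stationary solution $(0,\rho_0)$ satisfies \eqref{e:criterion} for every $T$, and for it $\cP=\cC$. Proposition~\ref{p:linear} with $j=0$ gives a unique global solution of $U_t=\cC U$, $U(0)=U_0$, and it lies in $L^\infty_\loc H^{m+1}\cap L^2_\loc H^{m+1+\a/2}$. The operator $\cC$ commutes with translations in $x_1$, so by uniqueness $U$ is independent of $x_1$. For $u=U\be_1$ we then have $u\cdot\n u=0$ and $\n\cdot(\rho_0u)=0$. Thus $(u,\rho_0)$ solves \eqref{e:main}--\eqref{e:kernel} for all time, in the uniqueness class of Theorem~\ref{t:local}.
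\end{proof}

\end{document}
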